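\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Real}{\mathbb R}
\newcommand{\Complex}{\mathbb C}
\newcommand{\Rey}{\mathsf R}
\newcommand{\Rect}{\mathcal R}
\newcommand{\Surf}{\mathcal S}
\newcommand{\Bed}{\mathcal B}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\U}{\mathscr U}
\newcommand{\F}{\mathscr F}
\newcommand{\K}{\mathscr K}
\newcommand{\E}{\mathscr E}
\newcommand{\Lin}{\mathscr L}
\newcommand{\Prin}{\mathscr P}
\newcommand{\Blow}{\mathscr N}
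\newcommand{\Curve}{\mathscr C}
\newcommand{\OS}{\mathscr L_{\mathrm{os}}}
\newcommand{\Xos}{\mathscr X_{\mathrm{os}}}
\newcommand{\Xph}{\mathscr X_{\mathrm{ph}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of global bifurcation for steady viscous roll waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abraham and Wheeler recently showed that, under two hypotheses on the Orr--Sommerfeld equation, a global curve of periodic travelling waves bifurcates from the parallel flow of a viscous layer down an inclined plane. We give a short proof of their theorem. After a conformal change of variables, we divide the stream function by the modulus of the derivative of the conformal map. The free-boundary Navier--Stokes system then becomes a semilinear biharmonic equation coupled to one scalar Riemann--Hilbert condition, and both can be treated by Fourier series and integration by parts. Neither the theory of elliptic systems nor an estimate for the pressure is needed. The argument also removes the surface velocity gradient from the blow-up alternative.
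\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A uniform layer of viscous liquid running down a slope can lose stability to trains of periodic \emph{roll waves}, in which the work done by gravity makes up for the energy lost to friction. The linear theory of this instability dates from Benjamin~\cite{Benjamin} and Yih~\cite{Yih}. Most of the nonlinear theory concerns long-wave models.

For the Navier--Stokes equations themselves, Abraham and Wheeler~\cite{AW} have constructed a global curve of two-dimensional roll waves. They regard the stream function, the pressure and a conformal map as the unknowns of an elliptic system in the sense of Agmon, Douglis and Nirenberg~\cite{ADN}. This requires them to check the complementing condition for a $3\times3$ system, and to check it again along a homotopy in order to find the Fredholm index. Their a priori bounds combine Schauder and $L^p$ estimates for the system with an energy identity and a weak estimate for the pressure.

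In this paper we show that a different choice of unknown makes these steps unnecessary. Let $f$ be the conformal map, $\Psi$ the stream function and $m$ its value on the free surface. We work with
\[
    u=\frac{\Psi\circ f-m}{|f'|},\qquad g=\log f'.
\]
In these variables the vorticity equation has principal part $\Delta^2u$, with constant coefficients. The kinematic and tangential stress conditions become the \emph{linear} conditions $u=u_{yy}=0$. The normal stress condition prescribes $\re(ag'')$ on the surface, where $a=2u_y+i\sigma$ and $\sigma$ is the coefficient of surface tension. Up to compact terms the linearised problem therefore splits into two scalar problems, each of which is estimated by one integration by parts. The same two estimates give the Fredholm property, compactness and the a priori bounds.

\subsection{The travelling wave problem}
We use the dimensionless form of the equations from~\cite{AW}. The fluid occupies a domain $\Omega$ in the $(X,Y)$-plane, between the bed $\Bed=\{Y=0\}$ and a free surface $\Surf$ which may overhang. The bed is inclined at an angle $\theta$. In a frame moving with speed $\gamma$, the velocity $V$ and pressure $P$ satisfy
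\begin{equation}\label{eq:NS}
\begin{cases}
    \Rey\,(V\cdot\nabla)V-\Delta V+\nabla P=2e_X-2\cot\theta\,e_Y,\quad \nabla\cdot V=0&\text{in }\Omega,\\
    V\cdot\nu=0,\quad [(P+\sigma H)I-\D V]\nu=0&\text{on }\Surf,\\
    V=-\gamma e_X&\text{on }\Bed.
\end{cases}
\end{equation}
Here $\D V=DV+(DV)^T$, $\nu$ is the outward unit normal, and $H$ is the curvature of $\Surf$, negative at a crest. The Reynolds number $\Rey\ge0$ and the coefficient $\sigma\ge0$ are fixed throughout, as is a H\"older exponent $\alpha\in(0,1)$. For all $\theta\in(0,\pi)$ and $\gamma\in\Real$ there is the \emph{Nusselt solution}
\begin{equation}\label{eq:Nusselt}
    V=V_0(Y)e_X,\quad V_0(Y)=-\gamma+2Y-Y^2,\qquad P=2(1-Y)\cot\theta,\qquad \Omega=\Real\times(0,1).
\end{equation}
Its flux is $m:=\frac23-\gamma$, and we look for periodic waves with the same flux. Their domains will be images of the strip $\Rect=\{z=x+iy:0<y<1\}$ under conformal maps $f$ whose derivatives have a fixed period $2\pi/k$. The top $T=\{y=1\}$ is mapped to $\Surf$ and the bottom $B=\{y=0\}$ to $\Bed$.

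\subsection{The Orr--Sommerfeld operator}
For $\gamma\ne1$, infinitesimal disturbances of~\eqref{eq:Nusselt} with wavenumber $k$ are governed by
\begin{equation}\label{eq:OS}
    \OS(k,\theta,\gamma)\hat\varphi:=
    \begin{pmatrix}
    (\partial_y^2-k^2)^2\hat\varphi-ik\Rey V_0(\partial_y^2-k^2)\hat\varphi+ik\Rey V_0''\hat\varphi\\[2pt]
    \big[\hat\varphi''+(k^2+2/V_0)\hat\varphi\big]_{y=1}\\[2pt]
    \big[\hat\varphi'''-(3k^2+ik\Rey V_0)\hat\varphi'+ik(2\cot\theta+\sigma k^2)\hat\varphi/V_0\big]_{y=1}
    \end{pmatrix}.
\end{equation}
When we speak of its kernel or range, we view it as a real-linear map from
\[
    \Xos:=\{\hat\varphi\in C^{4,\alpha}([0,1];\Complex):\hat\varphi(0)=\hat\varphi'(0)=0,\ \im\hat\varphi(1)=0\}
\]
to $C^\alpha([0,1];\Complex)\times\Complex^2$.

\subsection{Statement of main result}
The result has a local and a global part, which correspond to Theorems~1.1 and~1.2 of~\cite{AW}. More detailed versions are given in Section~\ref{sec:proof}.

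\begin{theorem}[Local bifurcation]\label{thm:local}
Let $k>0$, $\theta_*\in(0,\pi/2]$ and $\gamma_*\in(0,\infty)\setminus\{1,2\}$ satisfy the following conditions.
\begin{enumerate}[label=\textup{(\Roman*)}]
    \item\label{hyp:ker} The kernel of $\OS(k,\theta_*,\gamma_*)$ is spanned by one function $\hat\varphi_*$, and $\OS(nk,\theta_*,\gamma_*)$ is injective for every integer $n\ge2$.
    \item\label{hyp:trans} If $(\dot\theta,\dot\gamma)\in\Real^2$ is nonzero, then $(\dot\theta\,\partial_\theta+\dot\gamma\,\partial_\gamma)\OS(k,\theta_*,\gamma_*)\hat\varphi_*$ is not in the range of $\OS(k,\theta_*,\gamma_*)$.
\end{enumerate}
Then~\eqref{eq:NS} has an analytic curve of periodic solutions
\[
    \Curve_{\mathrm{loc}}=\{(V(s),P(s),\Omega(s),\theta(s),\gamma(s)):|s|<\varepsilon\},
\]
with $V\in C^{3,\alpha}(\overline\Omega)$, $P\in C^{2,\alpha}(\overline\Omega)$ and $\Omega$ of class $C^{4,\alpha}$. At $s=0$ this is the Nusselt solution with parameters $(\theta_*,\gamma_*)$, and for $s\neq0$ the surface is not flat.
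\end{theorem}

\begin{theorem}[Global continuation]\label{thm:global}
Under the same hypotheses, $\Curve_{\mathrm{loc}}$ is contained in a continuous, locally analytic curve $\Curve$ of periodic solutions with the same regularity, parameterised by $s\in\Real$, for which one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
    \item \textup{(Blow-up)} As $|s|\to\infty$,
    \begin{equation}\label{eq:N}
        \Blow:=\sup_{\substack{z_1,z_2\in T\\ z_1\ne z_2}}\frac{|z_1-z_2|}{|f(z_1)-f(z_2)|}+\sup_T|f'|+\sup_T|f''|+\sup_\Omega|V|+\frac1{\sigma+\inf_\Surf|V|}+|\cot\theta|\longrightarrow\infty.
    \end{equation}
    \item \textup{(Closed loop)} The parameterisation is periodic. In particular, $\Curve$ comes back to the Nusselt solution with parameters $(\theta_*,\gamma_*)$.
\end{enumerate}
\end{theorem}

When $\sigma>0$ the fifth term in~\eqref{eq:N} is bounded and can be omitted. The blow-up quantities in~\cite{AW} contain the further term $\sup_\Surf|DV|$, so alternative (a) is stronger than theirs both with and without surface tension.

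\begin{remark}[Range of the parameters]
Since~\eqref{eq:OS} involves $1/V_0(1)$, the condition $\gamma_*\ne1$ is implicit in~\cite{AW} as well. Along $\Curve$ we let $\theta$ vary in $(0,\pi)$, as is done there. We let $\gamma$ vary in $\Real$, and do not claim that it stays positive far from the bifurcation point. The statement of~\cite[Theorem~1.2]{AW} does not mention the sign of $\gamma(s)$. Its detailed version is set in an open set where $\gamma>0$, but we see no argument there which keeps $\gamma$ away from zero while the blow-up quantity is bounded. If the condition $\gamma>0$ is added to the definition~\eqref{eq:U} below, our proof gives Theorem~\ref{thm:global} with the extra term $1/\gamma$ in $\Blow$.
\end{remark}

The hypotheses are examined for long waves and for small Reynolds numbers in~\cite[Theorems~1.3 and~1.4]{AW}. We do not revisit those applications.

\subsection{Review of previous work}
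Travelling waves for the free-boundary Navier--Stokes equations with external forcing were constructed by Leoni and Tice~\cite{LT}, and large forced waves by Banihashemi and Nguyen~\cite{BN}. For flow down an incline, Nishida, Teramoto and Yoshihara~\cite{NTY} studied Hopf bifurcation from the parallel flow, and Stevenson and Tice~\cite{ST} found bores. A much fuller account is in~\cite{AW}, which contains the only earlier proof of Theorems~\ref{thm:local} and~\ref{thm:global} known to us.

From~\cite{AW} we keep the conformal description of the domain, the normalisations of flux and phase, and the choice of $(\theta,\gamma)$ as parameters. Section~\ref{sec:linear} also follows their plan: pass to the Eulerian perturbation of the stream function, and transfer transversality by differentiating an operator identity.

The ingredients of our reformulation are classical. The weight $|f'|$ is the one which makes the biharmonic equation invariant under M\"obius maps; see Michell~\cite{Michell} and Loewner~\cite{Loewner}. Identity~\eqref{eq:Schwarz} is the usual rule by which the Schwarzian derivative enters a second-order equation under a change of variable~\cite{OT}. Complex-variable methods for free-surface Stokes flow go back at least to Garabedian~\cite{Garabedian} and Richardson~\cite{Richardson}. The proof of Lemma~\ref{lem:RH} is a weighted form of the familiar device of integrating the square of a holomorphic function to compare its real and imaginary parts. The contribution here is to observe how these fit the stress conditions in~\eqref{eq:NS}, and to derive the estimates of Section~\ref{sec:uniform} from them.

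On the abstract side, we divide by the amplitude as Crandall and Rabinowitz~\cite{CR} do. Like~\cite{AW}, we then rely on the analytic continuation theory of Dancer~\cite{Dancer} and Buffoni and Toland~\cite{BT}. We use it in the form given by Chen, Walsh and Wheeler~\cite{CWW}, and follow them in starting from a regular point of the local curve. Taking the amplitude as the continuation parameter, as in Hilder, To and Wahl\'en~\cite{HTW}, spares us a multiparameter version of this theory.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} derives the equations for $(u,g)$ and sets up the function spaces. Section~\ref{sec:elliptic} proves the two linear estimates and the Fredholm property. The linearisation at the Nusselt solution is identified with $\OS$ in Section~\ref{sec:linear}. In Section~\ref{sec:uniform} we show that a bound on $\Blow$ confines solutions to a compact set. The theorems are proved in Section~\ref{sec:proof}. No result of~\cite{AW} is used.

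\section{Preliminaries}\label{sec:prelim}
From now on we write $\beta=\cot\theta$ and use $\lambda=(\beta,\gamma)\in\Real^2$ as the parameter, also in $\OS$. Since $\cot\colon(0,\pi)\to\Real$ is an analytic diffeomorphism, this does not affect~\ref{hyp:trans}. For functions on $\Rect$, `periodic' means $2\pi/k$-periodic in $x$. We write $\partial=\frac12(\partial_x-i\partial_y)$ and $Z=X+iY$.

\subsection{Reformulation with a weighted stream function}
Let $g\in C^3(\overline\Rect)$ be periodic, holomorphic in $\Rect$ and real on $B$. Put
\[
    f(z)=\int_0^ze^{g},\qquad h=\re g=\log|f'|,\qquad Q=g''-\tfrac12(g')^2,
\]
so that $Q$ is the Schwarzian derivative of $f$. Then $f$ maps $B$ onto the real axis, and $f(z+2\pi/k)=f(z)+L$ for some $L>0$. Suppose that $f$ is injective on $\overline\Rect$. Since $\partial_y\im f>0$ on $B$, the rest of $\overline\Rect$ is mapped into the upper half-plane. Thus $\Omega=f(\Rect)$ is an $L$-periodic domain bounded by $\Bed$ and $\Surf=f(T)$.

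Given a real periodic $u\in C^3(\overline\Rect)\cap C^4(\Rect)$, define $\Psi$ and $V$ by
\begin{equation}\label{eq:psi}
    \Psi\circ f=\psi:=m+e^hu,\qquad V=(\Psi_Y,-\Psi_X).
\end{equation}
As $h$ is harmonic,
\begin{equation}\label{eq:omega}
    \omega:=(\Delta\Psi)\circ f=e^{-2h}\Delta\psi=e^{-h}\big(\Delta u+2\nabla h\cdot\nabla u+|\nabla h|^2u\big).
\end{equation}
Finally, set
\begin{align}
    a&:=2u_y|_T+i\sigma,\notag\\
    K_1&:=-16\re(\bar Q\,\partial^2u)-4|Q|^2u+e^h\Rey\,(\psi_y\omega_x-\psi_x\omega_y),\label{eq:K1}\\
    K_2&:=u_{yyy}+3u_{xxy}-e^h\Rey\,u_yu_{xy}+2e^h\re\big((1+i\beta)e^g\big)+\tfrac12\re\big(a(g')^2\big)\quad\text{on }T.\label{eq:K2}
\end{align}
Note that $K_1$ and $K_2$ contain at most three derivatives of $u$. Moreover, $K_1$ contains at most two derivatives of $g$, and $K_2$ at most one.

\begin{prop}\label{prop:reform}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
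\item $\Psi=0$ on $\Bed$, $\Psi=m$ on $\Surf$, and $(V,P,\Omega)$ solves~\eqref{eq:NS} for some $L$-periodic $P$.
\item The pair $(u,g)$ satisfies
\begin{subequations}\label{eq:new}
\begin{alignat}{2}
    \Delta^2u&=K_1&&\text{in }\Rect,\label{eq:bulk}\\
    \re(ag'')&=K_2&&\text{on }T,\label{eq:RH}\\
    u=u_{yy}&=0&&\text{on }T,\label{eq:top}\\
    u=-me^{-h},\quad u_y&=-\gamma\qquad&&\text{on }B.\label{eq:bottom}
\end{alignat}
\end{subequations}
\end{enumerate}
In this case $|a|^2=4|V\circ f|^2+\sigma^2$ on $T$.
\end{prop}

\begin{proof}
We suppress compositions with $f$.

\emph{The interior.} Since $\partial_Z=e^{-g}\partial$, any function $F$ satisfies
\begin{equation}\label{eq:Schwarz}
    \partial_Z^2(e^{g/2}F)=e^{-g}\partial\big(e^{-g/2}(\partial F+\tfrac12g'F)\big)=e^{-3g/2}(\partial^2+\tfrac12Q)F.
\end{equation}
Apply this identity, and then its complex conjugate, to $\Psi-m=e^{g/2}e^{\bar g/2}u$. Antiholomorphic factors commute with $\partial$ and holomorphic factors with $\bar\partial$, so
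\begin{align}
    \Psi_{ZZ}&=e^{(\bar g-3g)/2}(\partial^2+\tfrac12Q)u,\label{eq:PsiZZ}\\
    e^{3h}\Delta^2\Psi&=16(\bar\partial^2+\tfrac12\bar Q)(\partial^2+\tfrac12Q)u=\Delta^2u+16\re(\bar Q\,\partial^2u)+4|Q|^2u.\notag
\end{align}
The momentum equation reads
\begin{equation}\label{eq:gradP}
    \nabla P=(\omega_Y,-\omega_X)-\Rey\,(V\cdot\nabla)V+(2,-2\beta).
\end{equation}
As $\Omega$ is simply connected, it can be solved for $P$, uniquely up to a constant, if and only if $\Delta^2\Psi=\Rey\,(\Psi_Y\omega_X-\Psi_X\omega_Y)$. The last bracket equals $e^{-2h}(\psi_y\omega_x-\psi_x\omega_y)$, so this condition is~\eqref{eq:bulk}.

\emph{The bed.} On $B$ we have $h_y=-\im g'=0$, and hence $\Psi_Y=e^{-h}\psi_y=u_y$. So~\eqref{eq:bottom} says that $\Psi=0$ and $V=-\gamma e_X$ on $\Bed$.

\emph{The surface.} The condition $\Psi=m$ on $\Surf$ means that $u=0$ on $T$, which we now assume. As complex numbers, the unit tangent and normal are $\tau=e^{g-h}$ and $\nu=i\tau$. With $q:=u_y|_T$ we have
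\[
    V=q\tau,\qquad H=e^{-h}\im g'=-e^{-h}h_y.
\]
This gives $V\cdot\nu=0$ and the formula for $|a|$. Writing the Hessian of $\Psi$ in the frame $(\tau,\nu)$ and using~\eqref{eq:PsiZZ}, we find
\[
    -\tau\cdot(\D V)\nu+i\,\nu\cdot(\D V)\nu=4\tau^2\Psi_{ZZ}=4e^{-h}\partial^2u=-e^{-h}(u_{yy}+2iq_x).
\]
The tangential stress condition is therefore $u_{yy}=0$, and the normal stress condition is
\begin{equation}\label{eq:Pi}
    \Pi:=P+e^{-h}(2q_x-\sigma h_y)=0\qquad\text{on }T.
\end{equation}
Because of the free constant in $P$, we can arrange~\eqref{eq:Pi} exactly when $\Pi_x=0$. Then $P$ is periodic, since $P(Z+L)-P(Z)$ is a constant which vanishes on $\Surf$.

It remains to compute $\Pi_x$. From $g'=h_x-ih_y$ we get $2\re Q=2h_{xx}-h_x^2+h_y^2$ and $\im Q=h_xh_y-h_{xy}$. Hence~\eqref{eq:gradP}, \eqref{eq:omega} and~\eqref{eq:top} give, on $T$,
\begin{align*}
    P_x&=\omega_y-\Rey\,qq_x+2\re\big((1+i\beta)e^g\big),\\
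    e^h\omega_y&=u_{yyy}+q_{xx}+2h_xq_x-2q\re Q,\\
    e^h\partial_x\big(e^{-h}(2q_x-\sigma h_y)\big)&=2q_{xx}-2h_xq_x+\sigma\im Q.
\end{align*}
Since $2q\re Q-\sigma\im Q=\re(aQ)$, these combine to $e^h\Pi_x=K_2-\re(ag'')$.
\end{proof}

\subsection{Functional framework}
Let $\|\cdot\|_j$ and $|\cdot|_j$ denote the norms of the periodic Sobolev spaces $H^j(\Rect)$ and $H^j(T)$, and $\|\cdot\|_\infty$ the supremum norm. For $j\ge1$, both $H^j(T)$ and $H^j(\Rect)\cap L^\infty$ are Banach algebras. We will use the standard trace and Gagliardo--Nirenberg~\cite{Nirenberg} inequalities
\begin{equation}\label{eq:GN}
\begin{aligned}
    |\phi|_0^2&\le C\|\phi\|_0\|\phi\|_1,&\qquad \|\phi\|_2^3&\le C\|\phi\|_0\|\phi\|_3^2,\\
    \|\phi\|_\infty^2&\le C\|\phi\|_0\|\phi\|_2,&\|\nabla\phi\|_\infty^2&\le C\|\phi\|_\infty\|\phi\|_3.
\end{aligned}
\end{equation}
Define the real Banach spaces
\begin{align*}
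    \V^j&:=\{v\in H^j(\Rect;\Real):v=v_{yy}=0\text{ on }T,\ v=v_y=0\text{ on }B\},\\
    \A^j&:=\Big\{g=\sum_{n\in\mathbb Z}c_ne^{inkz}:c_{-n}=\bar c_n,\ |g|_j<\infty\Big\}.
\end{align*}
A function $g\in\A^j$ is holomorphic for $|y|<1$ and satisfies $g(\bar z)=\overline{g(z)}$. The quantity $|g|_j^2$ is comparable to $\sum(1+|n|)^{2j}e^{2k|n|}|c_n|^2$, and $\|g\|_j^2$ is comparable to the same sum with exponent $2j-1$. By the Cauchy--Schwarz inequality and the maximum principle, for $j\ge1$ we have
\begin{equation}\label{eq:hol}
    \|g\|_j^2+\|g^{(j-1)}\|_\infty^2\le C|g|_{j-1}|g|_j,\qquad \|g\|_{C^j(B)}\le C|g|_0.
\end{equation}

Fix an integer $N\ge3$. We will take $N=6$, except in the proof of local uniqueness. Let
\[
    \X:=\V^{N+2}\times\A^N,\qquad \Y:=H^{N-2}(\Rect)\times H^{N-2}(T).
\]
To $w=(v,g)\in\X$ and $\lambda\in\Real^2$ we associate
\begin{equation}\label{eq:lift}
    u=u_0(y)+m\big(1-e^{-h(x,0)}\big)b(y)+v,
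\end{equation}
where
\[
    u_0(y)=(\gamma-1)(1-y)+\tfrac13(1-y)^3,\qquad b(y)=\tfrac32(1-y)-\tfrac12(1-y)^3.
\]
Here $u_0'=V_0$ and $u_0(0)=-m$, and the boundary conditions on $v$ are equivalent to~\eqref{eq:top} and~\eqref{eq:bottom}. So~\eqref{eq:new} becomes $\F(w,\lambda)=0$, where
\[
    \F(w,\lambda):=\big(\Delta^2u-K_1,\ K_2-\re(ag'')\big).
\]
The map $\F$ commutes with translations in $x$, and the zeros $(0,\lambda)$ are the Nusselt solutions. We split it as
\begin{equation}\label{eq:split}
    \F(w,\lambda)=\Prin_aw+\K(w,\lambda),\qquad \Prin_aw:=\big(\Delta^2v,\,-\re(ag'')\big),\qquad \K:=\big(\Delta^2(u-v)-K_1,\,K_2\big).
\end{equation}

\begin{lemma}\label{lem:compact}
The maps $a\colon\X\times\Real^2\to C^{N-2}(T)$ and $\K\colon\X\times\Real^2\to\Y$ are analytic, have compact derivatives, and send bounded sets to precompact sets. In particular, $\F\colon\X\times\Real^2\to\Y$ is analytic.
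\end{lemma}

\begin{proof}
Consider the linear map which sends $(w,\lambda)$ to the following list:
\begin{itemize}
    \item $\lambda\in\Real^2$, $h|_B\in C^{N+2}(B)$ and $v_y|_T\in C^{N-2}(T)$;
    \item $g$, $g'$, $g''$ and the derivatives of $v$ of order at most three, in $H^{N-2}(\Rect)\cap L^\infty$;
    \item the traces of $g$, $g'$ and of the same derivatives of $v$, in $H^{N-2}(T)$.
\end{itemize}
It is compact, by Rellich's theorem and~\eqref{eq:hol}. Both $a$ and $\K$ are obtained from this list by bounded linear operations, products and exponentials in Banach algebras.
\end{proof}

To remove translations we use the subspace $\Xph:=\{(v,g)\in\X:\im g(i)=0\}$, which has codimension one. We will work in
\begin{equation}\label{eq:U}
    \U:=\{(w,\lambda)\in\Xph\times\Real^2: f\text{ is injective on }\overline\Rect,\ a\text{ has no zeros}\}.
\end{equation}
This set is open in $\Xph\times\Real^2$. Indeed, the difference quotient $(f(z_1)-f(z_2))/(z_1-z_2)$ is the mean of $e^g$ over the segment $[z_1,z_2]$, and it tends to $kL/2\pi$ as $|z_1-z_2|\to\infty$. By periodicity, it is bounded away from zero when $f$ is injective, and this persists under uniformly small changes of $g$.

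\subsection{Abstract continuation theory}
Apart from textbook facts, the only result we quote is the analytic global implicit function theorem. We state it with two additional hypotheses, (i) and (ii), which exclude its alternatives `loss of Fredholmness' and `loss of compactness'.

\begin{theorem}[{\cite[Theorem~B.1]{CWW}}]\label{thm:CWW}
Let $\mathscr W$ and $\mathscr Z$ be Banach spaces, let $\mathscr O\subset\mathscr W\times\Real$ be open, and let $G\colon\mathscr O\to\mathscr Z$ be real analytic. Write $D_1G$ for the derivative with respect to the variable in $\mathscr W$, and put $\rho(p)=\|p\|+1/\dist(p,\partial\mathscr O)$. Suppose that $G(p_0)=0$, that $D_1G(p_0)$ is invertible, and that
\begin{enumerate}[label=\textup{(\roman*)}]
    \item $D_1G$ is Fredholm of index zero at every zero of $G$;
    \item every sequence of zeros on which $\rho$ is bounded has a convergent subsequence.
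\end{enumerate}
Then there is a continuous curve $p\colon\Real\to G^{-1}(0)$ through $p_0$ which has an analytic reparameterisation near each parameter value. Either $p$ is periodic, or $\rho(p(s))\to\infty$ as $|s|\to\infty$. The curve is maximal: it contains every locally analytic curve in $G^{-1}(0)$ through $p_0$.
\end{theorem}

\section{Elliptic theory}\label{sec:elliptic}
The operator $\Prin_a$ is diagonal, so we can treat its two components separately.

\subsection{Two scalar estimates}

\begin{lemma}\label{lem:biharmonic}
For each $j\ge0$, the map $\Delta^2\colon\V^{j+4}\to H^j(\Rect)$ is an isomorphism. Moreover, a periodic $v\in C^3(\overline\Rect)$ with the same boundary conditions and with $\Delta^2v\in H^j(\Rect)$ belongs to $\V^{j+4}$.
\end{lemma}

\begin{proof}
At the frequency $\kappa\in k\mathbb Z$, the equation $\Delta^2v=F$ reads
\[
    \hat v''''-2\kappa^2\hat v''+\kappa^4\hat v=\hat F,\qquad \hat v(0)=\hat v'(0)=\hat v(1)=\hat v''(1)=0.
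\]
Multiply by the conjugate of $\hat v$ and integrate by parts. With norms in $L^2(0,1)$, this gives
\[
    \|\hat v''\|^2+2\kappa^2\|\hat v'\|^2+\kappa^4\|\hat v\|^2\le\|\hat F\|\,\|\hat v\|.
\]
Since also $\|\hat v\|\le\|\hat v'\|\le\|\hat v''\|$, the solution is unique, and therefore exists. It satisfies $(1+|\kappa|)^{4-l}\|\hat v^{(l)}\|\le C\|\hat F\|$ for $l\le2$. The equation extends this bound to $l=4$, and interpolation to $l=3$. Summing over $\kappa$ gives the case $j=0$, and differentiating the equation gives the others. The last assertion follows from uniqueness at each frequency.
\end{proof}

\begin{lemma}\label{lem:RH}
Let $a\in C^1(T;\Complex)$ be any periodic function with $\delta\le|a|\le1/\delta$, where $\delta>0$. Then
\begin{equation}\label{eq:RH2}
    |g|_2\le C(\delta)\big(|\re(ag'')|_0+(1+\|a'\|_\infty)|g|_1\big)\qquad\text{for }g\in\A^2.
\end{equation}
If $j\ge3$ and $a\in C^{j-2}(T)$, then
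\begin{equation}\label{eq:RHj}
    |g|_j\le C(\delta,\|a\|_{C^{j-2}})\big(|\re(ag'')|_{j-2}+|g|_{j-1}\big)\qquad\text{for }g\in\A^j.
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $g$ is a finite sum. Let $F=g''$, and extend $a$ to $\Rect$ as a function of $x$ alone. Since $(\partial_y-i\partial_x)F=0$, integration over one period gives
\[
    \int_T(aF)^2\,dx=\iint_\Rect(\partial_y-i\partial_x)(ya^2F^2)\,dx\,dy=\iint_\Rect(a^2-2iyaa')F^2\,dx\,dy.
\]
Now $|aF|^2=2(\re(aF))^2-\re((aF)^2)$, and $\|F\|_0^2\le C|g|_1|g|_2$ by~\eqref{eq:hol}. Hence
\[
    \delta^2|g''|_0^2\le2|\re(ag'')|_0^2+C(\delta)(1+\|a'\|_\infty)|g|_1|g|_2,
\]
and Young's inequality yields~\eqref{eq:RH2}. For~\eqref{eq:RHj}, apply~\eqref{eq:RH2} to $g^{(j-2)}$ and use the Leibniz rule.
\end{proof}

\subsection{Fredholm index and compactness}

\begin{prop}\label{prop:Fredholm}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
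    \item At every point of $\U$, the operator $\F_w\colon\X\to\Y$ is Fredholm of index zero.
    \item A bounded sequence $(w_n,\lambda_n)$ of zeros of $\F$ with $\inf_n\min_T|a_n|>0$ has a convergent subsequence.
\end{enumerate}
\end{prop}

\begin{proof}
For any $a\in C^{N-2}(T;\Complex)$ without zeros, the two lemmas give
\begin{equation}\label{eq:Pa}
    \|w\|_\X\le C\big(\|\Prin_aw\|_\Y+|g|_{N-1}\big).
\end{equation}
As $\A^N$ embeds compactly in $\A^{N-1}$, the operator $\Prin_a$ has closed range and finite-dimensional kernel. Its index is therefore constant along paths of such functions $a$; see~\cite[Chapter~IV, \S5]{Kato}.

(a) At a point of $\U$, the function $a$ takes its values in one of the convex sets $\Real+i\sigma$ (if $\sigma>0$), $(0,\infty)$ or $(-\infty,0)$. So it can be deformed without zeros to a constant, and then to $1$. The map $g\mapsto\re g|_T$ multiplies $c_n$ by $\cosh nk$, and so identifies $\A^N$ with $H^N(T;\Real)$. Under this identification $\Prin_1=(\Delta^2,-\partial_x^2)$, which has index zero. Finally, $\F_w-\Prin_a$ is compact by Lemma~\ref{lem:compact}.

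(b) By Lemma~\ref{lem:compact} we can pass to a subsequence along which $\lambda_n$ and $\K(w_n,\lambda_n)$ converge, $g_n$ converges in $\A^{N-1}$, and $a_n\to a$ in $C^{N-2}(T)$. The limit $a$ has no zeros, and
\[
    \Prin_aw_n=(\Prin_a-\Prin_{a_n})w_n-\K(w_n,\lambda_n)
\]
converges in $\Y$. By~\eqref{eq:Pa}, the sequence $w_n$ is Cauchy.
\end{proof}

\section{Linear theory at the Nusselt solution}\label{sec:linear}
Let $\Lin(\lambda)=\F_w(0,\lambda)$. For $n\ge0$, let $\X_n\subset\X$ and $\Y_n\subset\Y$ consist of the elements whose only frequencies in $x$ are $\pm nk$. Since $\Lin(\lambda)$ commutes with translations, it commutes with the projections onto these subspaces. We write a real function with these frequencies as $F=\re(\hat Fe^{inkx})$, taking $\hat F$ real if $n=0$. On $\Y_n$ we define $J(F_1,F_2):=(\hat F_1,0,\hat F_2)$.

\subsection{Reduction to the Orr--Sommerfeld operator}
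Let $\dot w=(\dot v,\dot g)\in\X_n$. The corresponding variations of $u$ and $\im f$ are
\[
    \dot u=\dot v+m\,\dot g(x)\,b(y),\qquad \zeta=\im\int_0^z\dot g.
\]
Thus $\zeta$ is harmonic, vanishes on $B$, and satisfies $\dot g=\zeta_y+i\zeta_x$. The variation of $\Psi$ at a fixed point of the physical plane is
\begin{equation}\label{eq:phi}
    \varphi:=\dot u+u_0\zeta_y-V_0\zeta.
\end{equation}
We set $\E(\lambda)\dot w:=\hat\varphi$. This depends affinely on $\lambda$.

\begin{lemma}\label{lem:OS}
Let $\gamma\ne1$. Then $\E(\lambda)$ maps $\X_n$ bijectively onto the set of $\hat\varphi\in H^{N+2}(0,1)$, real if $n=0$, for which $\hat\varphi(0)$, $\hat\varphi'(0)$ and the second component of $\OS(nk,\lambda)\hat\varphi$ vanish. Moreover,
\begin{equation}\label{eq:intertwine}
    \OS(nk,\lambda)\E(\lambda)=J\Lin(\lambda)\qquad\text{on }\X_n.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq:phi} gives $\dot u_y=\varphi_y+V_0'\zeta+u_0\zeta_{xx}$. On $B$, the conditions $\dot v=\dot v_y=0$ read $\dot u=m\zeta_y$ and $\dot u_y=0$, that is, $\varphi=\varphi_y=0$. On $T$ we have $u_0=V_0'=0$ and $V_0''=-2$, so that
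\begin{equation}\label{eq:dictionary}
\begin{aligned}
    \dot u&=\varphi+V_0\zeta,&\qquad \dot u_{yy}&=\varphi_{yy}-2\zeta+V_0\zeta_{xx},\\
    \dot u_y&=\varphi_y,& \dot u_{yyy}&=\varphi_{yyy}-4\zeta_y+2V_0\zeta_{xxy}.
\end{aligned}
\end{equation}
The conditions $\dot v=\dot v_{yy}=0$ on $T$ therefore read
\begin{equation}\label{eq:lintop}
    \zeta=-\varphi/V_0,\qquad \varphi_{yy}-\varphi_{xx}+2\varphi/V_0=0\qquad\text{on }T.
\end{equation}
The first of these determines $\zeta$, and hence $\dot w$, from $\varphi$. The second says that the second component of $\OS\hat\varphi$ vanishes. This proves the first claim.

By~\eqref{eq:psi} and~\eqref{eq:omega}, the variations of $\psi$ and $\omega$ are $\dot\psi=\varphi+V_0\zeta$ and $\dot\omega=\Delta\dot\psi-2V_0'\zeta_y=\Delta\varphi+V_0''\zeta$. Since $u_0$ is cubic and $\zeta$ is harmonic, $\Delta^2(V_0\zeta-u_0\zeta_y)=4V_0'\zeta_{xxy}$. So the first component of $\Lin\dot w$ is
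\[
    \Delta^2\dot u-4V_0'\zeta_{xxy}-\Rey\,(V_0\dot\omega_x-V_0''\dot\psi_x)=\Delta^2\varphi-\Rey\,(V_0\Delta\varphi_x-V_0''\varphi_x).
\]
By~\eqref{eq:dictionary}, the second component is
\begin{multline*}
    \dot u_{yyy}+3\dot u_{xxy}-\Rey V_0\dot u_{xy}+4\zeta_y-2\beta\zeta_x-2V_0\zeta_{xxy}+\sigma\zeta_{xxx}\\
    =\varphi_{yyy}+3\varphi_{xxy}-\Rey V_0\varphi_{xy}-2\beta\zeta_x+\sigma\zeta_{xxx}.
\end{multline*}
Substituting $\zeta=-\varphi/V_0$ from~\eqref{eq:lintop} and replacing $\partial_x$ by $ink$, we obtain the first and third components of~\eqref{eq:OS}.
\end{proof}

\subsection{Kernel and transversality}
Assume the hypotheses of Theorem~\ref{thm:local}, and let $\lambda_*=(\cot\theta_*,\gamma_*)$. By~\ref{hyp:trans}, $\hat\varphi_*\neq0$. In fact $\hat\varphi_*(1)\ne0$, since otherwise $i\hat\varphi_*\in\Xos$ would be a second independent element of the kernel. We scale so that $\hat\varphi_*(1)=\gamma_*-1$, and put
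\[
    \xi:=\E(\lambda_*)^{-1}\hat\varphi_*\in\X_1.
\]
For this element $\zeta=\cos kx$ on $T$, so the second component of $\xi$ is $k\cos(kz)/\sinh k$. Below, all operators are evaluated at $\lambda_*$, and $\partial_\mu$ is the derivative with respect to $\lambda$ in the direction $\mu\in\Real^2$.

\begin{prop}\label{prop:kernel}
The kernel of $\Lin$ in $\Xph$ is spanned by $\xi$. If $(\partial_\mu\Lin)\xi\in\Lin(\X)$, then $\mu=0$.
\end{prop}

\begin{proof}
Suppose that $\Lin\dot w=0$. By Lemma~\ref{lem:OS}, the component of $\dot w$ in $\X_n$ corresponds to a solution of $\OS(nk,\lambda_*)\hat\varphi=0$, which is smooth. If $n\ge2$, then $c\hat\varphi\in\Xos$ for some $c\in\Complex\setminus\{0\}$, so $\hat\varphi=0$ by~\ref{hyp:ker}. If $n=0$, then $\hat\varphi=cy^2$ with $c\,(2+2/(1-\gamma_*))=0$, so $\hat\varphi=0$ because $\gamma_*\ne2$. Thus $\dot w\in\X_1$. On this subspace
\[
    \im\dot g(i)=\zeta_x(0,1)=k\im\hat\varphi(1)/(1-\gamma_*),
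\]
so $\dot w\in\Xph$ if and only if $\hat\varphi\in\Xos$. The first claim now follows from~\ref{hyp:ker}.

Next suppose that $(\partial_\mu\Lin)\xi=\Lin\dot w$. After projecting, we may assume that $\dot w\in\X_1$. Differentiating~\eqref{eq:intertwine} and applying the result to $\xi$, we get
\[
    (\partial_\mu\OS)\hat\varphi_*=\OS\hat\varphi_1,\qquad \hat\varphi_1:=\E\dot w-(\partial_\mu\E)\xi.
\]
Here $\hat\varphi_1(0)=\hat\varphi_1'(0)=0$, and $\hat\varphi_1$ is smooth because it solves an ODE with smooth data. Adding a real multiple of $i\hat\varphi_*$ does not change $\OS\hat\varphi_1$, and lets us assume that $\hat\varphi_1\in\Xos$. So $\mu=0$ by~\ref{hyp:trans}.
\end{proof}

\section{Uniform estimates}\label{sec:uniform}
In this section $N=6$. For $M>0$, let $\mathscr Z_M$ be the set of zeros of $\F$ in $\U$ for which the quantity in~\eqref{eq:N} satisfies $\Blow\le M$. Constants $C$ depend only on $M$, $k$, $\Rey$ and $\sigma$.

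\subsection{A priori estimate}
At each level of regularity, the interior equation bounds $u$ linearly in terms of $g$, while the surface equation bounds $g$ sublinearly in terms of $u$.

\begin{prop}\label{prop:apriori}
The set $\mathscr Z_M$ is bounded in $\X\times\Real^2$, and $|a|\ge1/C$ on it.
\end{prop}

\begin{proof}
\emph{Step 1: pointwise bounds.} On $T$ we have $1/M\le|f'|\le M$ and $|g'|=|f''/f'|\le M^2$. By the maximum principle in $|y|\le1$, the functions $h$ and $g'$ are bounded there. So is $\im g$, which vanishes on $B$. Next, $|\beta|\le M$, and $|\gamma|\le M$ by the no-slip condition. Also $|\nabla\psi|=e^h|V|\le C$, and $\psi=m$ on $T$. Together with Cauchy's estimate for $g''$, this gives
\begin{equation}\label{eq:pointwise}
    |g|+|g'|+|\nabla u|\le C,\qquad |u|\le C(1-y),\qquad |g''|\le\frac C{1-y}\qquad\text{in }\Rect.
\end{equation}
In particular $|Qu|\le C$. By the last assertion of Proposition~\ref{prop:reform}, $1/C\le|a|\le C$.

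For $2\le j\le6$, put
\[
    E_j=1+\|u\|_{j+2},\qquad A_j=1+|g|_j.
\]
These numbers are finite, and we bound them by induction on $j$. By~\eqref{eq:hol} and~\eqref{eq:lift}, $u-v$ is bounded in $C^8(\overline\Rect)$. So it is enough to bound $E_6$ and $A_6$, and Lemma~\ref{lem:biharmonic} gives
\begin{equation}\label{eq:Ej}
    E_j\le C(1+\|K_1\|_{j-2}).
\end{equation}

\emph{Step 2: the case $j=2$.} By~\eqref{eq:GN}, \eqref{eq:hol} and~\eqref{eq:pointwise},
\[
    \|g''\|_0\le CA_2^{1/2},\qquad \|D^2u\|_\infty\le CE_2^{1/2},\qquad \|u\|_3\le CE_2^{2/3},\qquad |D^3u|_0\le CE_2^{5/6}.
\]
Using~\eqref{eq:pointwise} and $|Qu|\le C$ in~\eqref{eq:K1} and~\eqref{eq:K2}, we have the pointwise bounds
\[
    |K_1|\le C(1+|g''|)(1+|D^2u|)+C|D^3u|,\qquad |K_2|\le C(1+|D^2u|+|D^3u|).
\]
Thus~\eqref{eq:Ej} gives $E_2\le C(A_2^{1/2}E_2^{1/2}+E_2^{2/3})$, and hence $E_2\le CA_2$. On the other hand, $a'=2u_{xy}$, so~\eqref{eq:RH} and~\eqref{eq:RH2} give
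\[
    A_2\le C\big(1+|K_2|_0+\|D^2u\|_\infty\big)\le CE_2^{5/6}\le CA_2^{5/6}.
\]
Therefore $A_2+E_2\le C$.

\emph{Step 3: the case $3\le j\le6$.} Suppose that $A_{j-1}+E_{j-1}\le C$. Then $a$ is bounded in $C^{j-2}(T)$, and
\[
    U:=(u,Du,D^2u,g,g')
\]
is bounded in the algebras $H^{j-2}(T)$ and $H^{j-2}(\Rect)\cap L^\infty$. Denote the norm of the latter by $\|\cdot\|_*$. By~\eqref{eq:hol} and~\eqref{eq:GN},
\[
    \|g''\|_*\le CA_j^{1/2},\qquad \|D^3u\|_*+|D^3u|_{j-2}\le CE_j^{1/2}.
\]
Now $K_1$ is the sum of a polynomial of degree two in $(g'',\overline{g''})$ and a linear expression in $D^3u$. The coefficients are formed from $U$ by products and exponentials, so they are bounded in $\|\cdot\|_*$. Hence~\eqref{eq:Ej} gives $E_j\le C(A_j+E_j^{1/2})$, and so $E_j\le CA_j$. Similarly, $K_2-u_{yyy}-3u_{xxy}$ depends only on $U$ and $\beta$, so $|K_2|_{j-2}\le CE_j^{1/2}$. By~\eqref{eq:RHj},
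\[
    A_j\le CE_j^{1/2}\le CA_j^{1/2}.
\]
Therefore $A_j+E_j\le C$.
\end{proof}

\subsection{Limits of conformal maps}

\begin{cor}\label{cor:compact}
The closure of $\mathscr Z_M$ is a compact subset of $\U$.
\end{cor}

\begin{proof}
By Propositions~\ref{prop:apriori} and~\ref{prop:Fredholm}(b), every sequence in $\mathscr Z_M$ has a convergent subsequence, and $a$ has no zeros in the limit. It remains to show that the limit $f$ of the conformal maps $f_n$ is injective on $\overline\Rect$. Each $f_n$ commutes with conjugation and maps $\overline\Rect\setminus B$ into the upper half-plane, so it is injective on the doubled strip $|y|\le1$.

Suppose that $f(z_1)=f(z_2)$ for distinct $z_1,z_2\in\overline\Rect$. The bound on the first term of $\Blow$ passes to the limit, so we may assume that $z_1\notin T$. On a small disc about $z_1$, the holomorphic functions $f_n-f_n(z_2)$ have no zeros. They converge uniformly to $f-f(z_2)$, which is nonconstant and vanishes at $z_1$. This contradicts Hurwitz's theorem.
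\end{proof}

\section{Proof of main results}\label{sec:proof}
Assume the hypotheses of Theorem~\ref{thm:local}. The point $(0,\lambda_*)$ lies in $\U$, since there $f(z)=z$ and $a=2(1-\gamma_*)+i\sigma$. Let $\ell\colon\Xph\to\Real$ be the multiple of $(v,g)\mapsto\re c_1$ for which $\ell(\xi)=1$. Writing $w=t\xi+\tilde w$ with $\tilde w\in\ker\ell$, we identify $\Xph\times\Real^2$ with $\mathscr W\times\Real$, where $\mathscr W:=\ker\ell\times\Real^2$. Set
\[
    G(\tilde w,\lambda;t):=\F(t\xi+\tilde w,\lambda).
\]
Since $\ker\ell$ has codimension two in $\X$, Proposition~\ref{prop:Fredholm}(a) shows that
\begin{equation}\label{eq:index}
    D_1G\colon\mathscr W\to\Y\quad\text{is Fredholm of index zero throughout }\U.
\end{equation}

\subsection{Local bifurcation}

\begin{theorem}\label{thm:local2}
Let $N=6$. There is an analytic curve $(w(s),\lambda(s))$, $|s|<\varepsilon$, of zeros of $\F$ in $\U$ with the following properties.
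\begin{enumerate}[label=\textup{(\alph*)}]
    \item $w(s)=s\xi+O(s^2)$ and $\lambda(s)=\lambda_*+O(s^2)$.
    \item $D_1G$ is invertible at every point of the curve with $s\ne0$.
    \item Any solution of~\eqref{eq:new} with $\im g(i)=0$ for which $(u-u_0,g,\lambda-\lambda_*)$ is small enough in $C^3(\overline\Rect)\times C^3(\overline\Rect)\times\Real^2$ is a Nusselt solution or lies on the curve.
\end{enumerate}
\end{theorem}

\begin{proof}
For now let $N\ge3$ be arbitrary. As $\F(0,\lambda)=0$, the map
\[
    \Phi(r,\lambda;s):=s^{-1}G(sr,\lambda;s)=\int_0^1\F_w\big(ts(\xi+r),\lambda\big)(\xi+r)\,dt
\]
is analytic on $\mathscr W\times\Real$. It vanishes at $(0,\lambda_*;0)$, where
\[
    D_1\Phi\,(\dot r,\mu)=\Lin\dot r+(\partial_\mu\Lin)\xi.
\]
This operator differs from $D_1G(0,\lambda_*;0)$ by one of finite rank, so it has index zero by~\eqref{eq:index}. It is injective by Proposition~\ref{prop:kernel}, and hence invertible. By the analytic implicit function theorem, the zeros of $\Phi$ near $(0,\lambda_*;0)$ form an analytic curve $(r(s),\lambda(s);s)$. We set $w(s)=s(\xi+r(s))$. By uniqueness, the curves for different $N$ agree near $s=0$. For small $s$ the operator $D_1\Phi$ remains invertible, which gives (b).

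Differentiating the identity $\Phi(r(s),\lambda(s);s)=0$ at $s=0$ gives
\[
    \Lin r'(0)+(\partial_{\lambda'(0)}\Lin)\xi+\tfrac12\F_{ww}(0,\lambda_*)[\xi,\xi]=0.
\]
Translation by $\pi/k$ changes the sign of $\xi$ and so fixes the last term, which therefore has no component in $\Y_1$. Projecting onto $\Y_1$ and using Proposition~\ref{prop:kernel}, we get $\lambda'(0)=0$. This proves (a).

For (c) we take $N=3$. Given such a solution, define $v$ by~\eqref{eq:lift}. Then $v$ is small in $C^3$, and $\Delta^2v=K_1-\Delta^2(u-v)$ is small in $L^2$. By Lemma~\ref{lem:biharmonic}, $v$ is small in $H^4$. Hence $\Delta^2v$ is small in $H^1$, and $v$ is small in $H^5$. Thus $w=(v,g)$ is small in $\X$. Write $w=s\xi+\tilde w$ with $\tilde w\in\ker\ell$. Since $\Lin$ is bounded below on $\ker\ell$,
\[
    \|\tilde w\|_\X\le C\|\Lin w-\F(w,\lambda)\|_\Y\le C\big(\|w\|_\X+|\lambda-\lambda_*|\big)\|w\|_\X.
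\]
So either $w=0$, or $s\neq0$ and $\tilde w/s$ is small. In the second case $(\tilde w/s,\lambda;s)$ is one of the zeros of $\Phi$ found above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $N=6$, both $u$ and $g$ lie in $H^6(\Rect)\subset C^{4,\alpha}(\overline\Rect)$. By Proposition~\ref{prop:reform}, each zero of $\F$ in $\U$ gives a periodic solution of~\eqref{eq:NS}, with $P$ determined by~\eqref{eq:gradP} and~\eqref{eq:Pi}. These formulas and~\eqref{eq:psi} show that
\[
    (\psi,\,P\circ f,\,\im f)\in C^{4,\alpha}(\overline\Rect)\times C^{2,\alpha}(\overline\Rect)\times C^{4,\alpha}(\overline\Rect),
\]
and that this triple is continuous, or analytic, along any curve of zeros with the same property. Now apply Theorem~\ref{thm:local2}. On bounded sets $f(z)=z+s\sin(kz)/\sinh k+O(s^2)$. So over one period the surface is $Y=1+s\cos kX+O(s^2)$, which is not flat for small $s\ne0$.
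\end{proof}

\subsection{Global continuation}
In view of the preceding proof, Theorem~\ref{thm:global} follows from the next statement.

\begin{theorem}\label{thm:global2}
Let $N=6$. The curve of Theorem~\ref{thm:local2} is contained in a continuous curve $p\colon\Real\to\U\cap\F^{-1}(0)$ with $p(0)=(0,\lambda_*)$, which is locally analytic and maximal in the sense of Theorem~\ref{thm:CWW}. Either $p$ is periodic, or $\Blow(p(s))\to\infty$ as $|s|\to\infty$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:CWW} to $G$ on $\mathscr O=\U$, taking for $p_0$ any point of the local curve with $s\ne0$. Then $D_1G(p_0)$ is invertible by Theorem~\ref{thm:local2}(b), and hypothesis (i) is~\eqref{eq:index}.

Hypothesis (ii) follows from Proposition~\ref{prop:Fredholm}(b), once we know that a bound on $\rho$ keeps $|a|$ away from zero. If $\sigma>0$, then $|a|\ge\sigma$. If $\sigma=0$, fix a polynomial $v_1(y)\in\V^8$ with $v_1'(1)=1$. Adding $cv_1$ to $v$ adds $2c$ to the real function $a$, and so $\dist(p,\partial\U)\le C\min_T|a|$ for every $p\in\U$.

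We obtain a curve $p$, which contains the whole local curve by maximality. After shifting its parameter, $p(0)=(0,\lambda_*)$. If $p$ is not periodic, then $\rho(p(s))\to\infty$ as $|s|\to\infty$. By Corollary~\ref{cor:compact}, $\rho$ is bounded on each set $\mathscr Z_M$. So for every $M$ we have $\Blow(p(s))>M$ once $|s|$ is large enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} D.~Abraham and M.~H. Wheeler, \emph{Global bifurcation for steady viscous roll waves on an incline}, arXiv:2607.21142 (2026).

\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. \textbf{17} (1964), 35--92.

\bibitem{BN} S.~A. Banihashemi and H.~Q. Nguyen, \emph{On large periodic traveling wave solutions to the free boundary Stokes and Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{250} (2026), article 105.

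\bibitem{Benjamin} T.~B. Benjamin, \emph{Wave formation in laminar flow down an inclined plane}, J. Fluid Mech. \textbf{2} (1957), 554--574.

\bibitem{BT} B.~Buffoni and J.~Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{CWW} R.~M. Chen, S.~Walsh and M.~H. Wheeler, \emph{Global bifurcation for monotone fronts of elliptic equations}, J. Eur. Math. Soc.; arXiv:2005.00651.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{Dancer} E.~N. Dancer, \emph{Global structure of the solutions of non-linear real analytic eigenvalue problems}, Proc. London Math. Soc. (3) \textbf{27} (1973), 747--765.

\bibitem{Garabedian} P.~R. Garabedian, \emph{Free boundary flows of a viscous liquid}, Comm. Pure Appl. Math. \textbf{19} (1966), 421--434.

\bibitem{HTW} B.~Hilder, G.~To and E.~Wahl\'en, \emph{Global bifurcation of doubly periodic gravity-capillary waves on Beltrami flows}, arXiv:2607.03282 (2026).

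\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{LT} G.~Leoni and I.~Tice, \emph{Traveling wave solutions to the free boundary incompressible Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{76} (2023), 2474--2576.

\bibitem{Loewner} C.~Loewner, \emph{On generation of solutions of the biharmonic equation in the plane by conformal mappings}, Pacific J. Math. \textbf{3} (1953), 417--436.

\bibitem{Michell} J.~H. Michell, \emph{The inversion of plane stress}, Proc. London Math. Soc. \textbf{34} (1901), 134--142.

\bibitem{Nirenberg} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{NTY} T.~Nishida, Y.~Teramoto and H.~Yoshihara, \emph{Hopf bifurcation in viscous incompressible flow down an inclined plane}, J. Math. Fluid Mech. \textbf{7} (2005), 29--71.

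\bibitem{OT} V.~Ovsienko and S.~Tabachnikov, \emph{Projective Differential Geometry Old and New}, Cambridge University Press, 2005.

\bibitem{Richardson} S.~Richardson, \emph{Two-dimensional bubbles in slow viscous flows}, J. Fluid Mech. \textbf{33} (1968), 475--493.

\bibitem{ST} N.~Stevenson and I.~Tice, \emph{Gravity driven traveling bore wave solutions to the free boundary incompressible Navier--Stokes equations}, preprint (2025).

\bibitem{Yih} C.-S. Yih, \emph{Stability of liquid flow down an inclined plane}, Phys. Fluids \textbf{6} (1963), 321--334.

\end{thebibliography}

\end{document}
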